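\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[boxed,linesnumbered]{algorithm2e}

\SetKwInOut{Input}{Input}
\SetKwInOut{Output}{Output}
\newcommand{\Next}{\mathtt{Next}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}

\title{A Simpler $O(n^{\epsilon})$ Space and Polynomial Time Algorithm for
Reachability in Directed Layered Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The {\em reachability} problem asks whether a given graph has a path from a
vertex $s$ to a vertex $t$. Chakraborty and Tewari proved that, for every
$\epsilon>0$, polynomial time and $O(n^{\epsilon})$ space suffice to solve it
in directed layered planar graphs. We give a short proof of their theorem. Our
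algorithm keeps a few pointers and moves them to the right until they stop, and
one induction shows that it is correct. It performs no graph search, and it
uses planarity only to compare two edges between the same pair of layers.
\end{abstract}

\section{Introduction}

In the reachability problem we are handed a graph with two marked vertices $s$
and $t$, and must decide whether some path leads from $s$ to $t$. The problem
is central to the study of space bounded computation. It is complete for
$\mathsf{NL}$ on directed graphs, while Reingold placed the undirected version
in $\mathsf{L}$ \cite{Rei08}.

On a directed graph with $n$ vertices, depth first search is fast but takes
linear space, and Savitch's algorithm takes $O(\log^2 n)$ space but
$n^{O(\log n)}$ time \cite{Sav70}. One would like polynomial time and
polylogarithmic space at once, that is, membership in the class $\mathsf{SC}$.
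Wigderson posed the weaker goal of polynomial time and $n^{1-\Omega(1)}$ space
\cite{Wig92}. The best space bound we know of for a polynomial time algorithm
is $n/2^{\Theta(\sqrt{\log n})}$, due to Barnes, Buss, Ruzzo and Schieber
\cite{BBRS98}.

More is known under topological restrictions. For planar graphs, Imai et al.\
achieved polynomial time with $O(n^{1/2+\epsilon})$ space \cite{INPVW13}, and
Asano et al.\ lowered the space to $\tilde{O}(\sqrt n)$ \cite{AKNW14}. For grid
graphs it was brought down to $\tilde{O}(n^{1/3})$ by Ashida and Nakagawa
\cite{AN18}, and then to $O(n^{1/4+\epsilon})$ by Jain and Tewari \cite{JT23}.

For a few classes, polynomial time is compatible with $O(n^{\epsilon})$ space
for every $\epsilon>0$. Kannan, Khanna and Roy showed this for unique path
graphs \cite{KKR08}, and Chakraborty and Tewari for layered planar graphs
\cite{CT17}. Chmel et al.\ recently noted that the latter result gives the same
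bounds for the discrete Fr\'echet distance \cite{CDKMR26}.

\subsection*{Our Contribution}

We give a simpler proof of the theorem of Chakraborty and Tewari.

\begin{theorem}[\cite{CT17}]
\label{thm:main}
Fix any $\epsilon>0$. Reachability in directed layered planar graphs with $n$
vertices is decidable by a deterministic algorithm that runs in polynomial time
and uses $O(n^{\epsilon})$ space.
\end{theorem}

The only earlier proof we know of is the original one. It passes to a grid,
cuts the grid into blocks, builds an auxiliary graph on the block boundaries,
and bounds the length of paths in that graph. It then runs a depth first search
that remembers one extreme visited vertex on each gridline. Its main task is to
show that this pruned search misses nothing, which takes a lemma on crossing
paths and a case analysis of the search tree.

We avoid these steps by asking the recursion for more than a yes or no answer.
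Given vertices $u$ and $v$, our procedure returns {\em the leftmost pair of
vertices, at or to the right of $(u,v)$, that is joined by a path}. For
consecutive layers this pair is an edge, which we read off the input. Otherwise
we place pointers on a few evenly spaced layers, and apply the procedure to
neighboring pointers until none of them moves. Pointers only move right, so
this ends quickly. No pointer can jump over a path that we are looking for, so
the answer is correct.

Two ingredients come from earlier work. The plan of recursing to constant depth
while storing one vertex per cut is that of \cite{CT17}. Raising lower bounds
until they stabilize is a standard way to solve constraints that are closed
under taking minima; see Gutjahr, Welzl and Woeginger \cite{GWW92} and Jeavons
and Cooper \cite{JC95}. Our observation is that this iteration answers exactly
the kind of query that it asks. It can therefore call itself, and nothing about
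planarity has to be proved above the bottom level of the recursion.

Section \ref{sec:prelim} fixes the definitions and the form of the input.
Section \ref{sec:reach} contains the algorithm and the proof of Theorem
\ref{thm:main}.

\section{Preliminaries}
\label{sec:prelim}

Our algorithms are deterministic Turing machines with a read-only input, and
space is the number of bits used on the work tapes. All paths are directed.

\begin{definition}[Layered Planar Graph]
A directed graph is \emph{layered} if its vertices are partitioned into
nonempty layers $V_0,\dots,V_m$ and each edge goes from some $V_i$ to
$V_{i+1}$. It is \emph{layered planar} if it can be drawn without crossings so
that each $V_i$ lies on the line $y=i$ and each edge stays between the lines of
its endpoints.
\end{definition}

Such a drawing orders every layer from left to right. For vertices of one
layer, $u\le u'$ means that $u$ equals $u'$ or lies to its left. For pairs in
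$V_i\times V_j$, we write $(u,v)\le(u',v')$ if $u\le u'$ and $v\le v'$. Pairs
are compared only when they come from the same two layers. Two edges $(u,v)$
and $(u',v')$ with $u<u'$ and $v>v'$ would cross. Hence the drawing gives the
following structure, which is all that we use.

\begin{definition}[Ordered Graph]
An \emph{ordered graph} is a layered graph with a linear order on each layer,
such that any two edges between the same two layers are comparable under $\le$.
It is presented by listing the edges, together with the layer of every vertex
and its position in that layer.
\end{definition}

When the drawing is part of the input, our proof needs no outside result. To
cover inputs that come without one, we use the reduction of Allender et al.\
with which the proof in \cite{CT17} also begins. A \emph{layered grid graph}
has vertex set $\{0,\dots,N\}^2$ for some $N$, and each of its edges goes from
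a point $(a,b)$ to $(a+1,b)$ or to $(a,b+1)$.

\begin{proposition}[\cite{ABCDR09}]
\label{prop:grid}
There is a log-space reduction from reachability in directed layered planar
graphs to reachability in layered grid graphs.
\end{proposition}

A layered grid graph becomes an ordered graph when we put $(a,b)$ in layer
$a+b$ and order each layer by $a$. Indeed, edges with a common tail are
comparable. If the tails have first coordinates $a<a'$, then the first
coordinates of the heads are at most $a+1$ and at least $a'\ge a+1$
respectively, so these edges are comparable too.

\section{Reachability in Layered Planar Graphs}
\label{sec:reach}

We prove the following tradeoff.

\begin{theorem}
\label{thm:ordered}
For each fixed integer $d\ge1$, reachability in ordered graphs with $n$
vertices is decidable simultaneously in $n^{d+O(1)}$ time and
$O(n^{1/d}\log n)$ space.
\end{theorem}

Theorem \ref{thm:main} follows at once. If the drawing is given, take
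$d>1/\epsilon$. Otherwise Proposition \ref{prop:grid} yields an ordered graph
with $O(n^c)$ vertices for some constant $c$, and we take $d>c/\epsilon$. As
usual, we recompute each bit of that graph when it is read, at the cost of
$O(\log n)$ extra space and a polynomial factor in time.

Section \ref{sec:pairs} sets up the problem that the recursion solves, and
Section \ref{sec:algo} solves it.

\subsection{Linked Pairs}
\label{sec:pairs}

Let $G$ be an ordered graph with $n$ vertices and layers $V_0,\dots,V_m$. We
may assume that $t$ is in a later layer than $s$, since otherwise $s$ reaches
$t$ only when $s=t$.

So that a pointer never runs off the end of its layer, we add a new vertex
$z_i$ at the right end of each layer $i$, along with the edges $(z_i,z_{i+1})$.
Call the resulting graph $H$. It is again ordered, because each new edge is the
greatest edge between its layers. Reachability among the vertices of $G$ is
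unchanged, and $H$ need not be stored.

Let $u$ and $v$ lie in layers $i<j$ of $H$. The \emph{span} of the pair $(u,v)$
is $j-i$, and the pair is \emph{linked} if $H$ has a path from $u$ to $v$. Our
goal is to compute the least linked pair that is $\ge(u,v)$. Since pairs are
only partially ordered, the existence of a least one needs proof. It will come
out of the analysis of the algorithm.

\subsection{Description of the Algorithm}
\label{sec:algo}

Put $k=\lceil n^{1/d}\rceil\ge2$. Algorithm \ref{algo:next} cuts the range of
layers from $i$ to $j$ into $q\le k$ nearly equal parts. It keeps one
\emph{pointer} $x_r$ on each of the $q+1$ layers that bound these parts. All
variables are local to a call. A \emph{sweep} is one complete execution of the
{\bf for} loop.

\begin{algorithm}[ht]
\Input{Vertices $u$ and $v$ in layers $i<j$ of $H$}
\Output{The least linked pair that is $\ge(u,v)$}
\If{$j=i+1$}{
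  \Return the least edge of $H$ that is $\ge(u,v)$\;
}
$q\leftarrow\min(k,j-i)$, and
  $i_r\leftarrow i+\lfloor r(j-i)/q\rfloor$ for $0\le r\le q$\;
$x_0\leftarrow u$, $x_q\leftarrow v$, and
  $x_r\leftarrow$ the leftmost vertex of layer $i_r$ for $0<r<q$\;
\Repeat{no pointer moved during this sweep}{
  \For{$r=1,\dots,q$}{
    $(x_{r-1},x_r)\leftarrow\Next(x_{r-1},x_r)$\;
  }
}
\Return $(x_0,x_q)$\;
\caption{The procedure $\Next(u,v)$}
\label{algo:next}
\end{algorithm}

When $j-i\ge2$, the spans of the recursive calls satisfy
\begin{equation}
\label{eq:span}
1\;\le\; i_r-i_{r-1}\;\le\;\lceil (j-i)/k\rceil\;<\;j-i .
\end{equation}

\begin{lemma}
\label{lem:next}
The call $\Next(u,v)$ halts after at most $n+1$ sweeps of its own loop, and the
pair $(u^*,v^*)$ that it returns has the following properties.
\begin{enumerate}
\item[(a)] $(u^*,v^*)\ge(u,v)$.
\item[(b)] $(u^*,v^*)$ is linked.
\item[(c)] $(u^*,v^*)\le(u',v')$ for every linked pair $(u',v')\ge(u,v)$.
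\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the span. For span $1$, the linked pairs are the edges. The
edges that are $\ge(u,v)$ include $(z_i,z_{i+1})$ and are pairwise comparable,
so there is a least one, and it is returned. For a larger span, the lemma holds
for all recursive calls by \eqref{eq:span}.

(a) By (a) for the recursive calls, no pointer ever moves left. Hence
$(x_0,x_q)\ge(u,v)$ throughout. Moreover, $x_r$ moves at most $|V_{i_r}|$
times, so there are at most $n$ moves in all. Every sweep but the last contains
a move, so there are at most $n+1$ sweeps.

(b) In the last sweep every recursive call returns its own input. By (b) for
these calls, there is a path from $x_{r-1}$ to $x_r$ for each $r$. Together
these form a path from $x_0$ to $x_q$.

(c) Take a path from $u'$ to $v'$, and let $p_r$ be its vertex in layer $i_r$.
We claim that $x_r\le p_r$ for all $r$ at all times. This is true initially,
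because $(u,v)\le(u',v')$ and the other pointers start leftmost. If it is true
just before a call $\Next(x_{r-1},x_r)$, then $(p_{r-1},p_r)$ is a linked pair
that is $\ge(x_{r-1},x_r)$. By (c) for that call, the pair returned is
$\le(p_{r-1},p_r)$, so the claim stays true. At the end it gives
$(x_0,x_q)\le(p_0,p_q)=(u',v')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ordered}]
We accept exactly when $\Next(s,t)=(s,t)$. If we accept, then $s$ reaches $t$
by (b). Conversely, if $s$ reaches $t$, then (a) and (c) give
$(s,t)\le\Next(s,t)\le(s,t)$, and we accept.

The first call has span less than $n\le k^d$. By \eqref{eq:span}, a call at
depth $h$ has span at most $k^{d-h}$, so the depth never exceeds $d$. A call of
span $1$ scans the edges and keeps the least suitable one seen so far, in
$O(\log n)$ space. Any other call stores $O(k)$ vertices and indices. At most
$d+1$ calls are active at a time, so the total space is
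\[
O\bigl((d+1)\,k\log n\bigr)=O(n^{1/d}\log n).
\]

By Lemma \ref{lem:next}, a call makes at most $k(n+1)$ recursive calls. Since
$k^d\le 2^d n$, the total number of calls is at most
\[
(d+1)\bigl(k(n+1)\bigr)^d=O(n^{d+1}).
\]
Apart from its recursive calls, each call takes polynomial time, with an
exponent that does not depend on $d$. The running time is therefore
$n^{d+O(1)}$.
\end{proof}

\end{document}
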